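\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Pu}{\mathbb{P}}
\newcommand{\Ma}{\mathbb{M}}
\newcommand{\bSig}{\mathbf{\Sigma}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\wh}{\widehat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\title[Bracelets are a positive basis for Roger--Yang skein algebras]
{Bracelets are a positive basis for Roger--Yang skein algebras of punctured surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

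\begin{document}

\begin{abstract}
Let $\bSig=(\Sigma,\Pu)$ be a compact oriented surface with at least one puncture, other than a sphere with at most four punctures. We prove that the bracelets basis of the Roger--Yang skein algebra of $\bSig$ has structure constants in $\ZZ_{\geq 0}[q^{\pm1/2}]$. This basis is obtained by applying Chebyshev polynomials of the first kind to loops and to arcs between punctures, and its positivity was conjectured by Karuo.

The boundary of $\Sigma$ may be empty. If it is not, marked points on the boundary can be allowed as well. Quantum positivity of bracelets was previously known for skein algebras in which no arc ends at a puncture.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Positive bases for skein algebras}
Put $R=\ZZ[q^{\pm1/2}]$ and $R_+=\ZZ_{\geq0}[q^{\pm1/2}]$. A basis of an $R$-algebra is \emph{positive} if its structure constants lie in $R_+$. Let $T_k$ be the Chebyshev polynomial with $T_k(z+z^{-1})=z^k+z^{-k}$. The Kauffman bracket skein algebra of a surface has a basis of multicurves. Replacing each family of $k$ parallel loops $\gamma$ by $T_k(\gamma)$ gives another basis, whose elements are called \emph{bracelets}.

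Frohman--Gelca \cite{FrG} found that this basis is positive for the torus. Following Fock--Goncharov \cite[Section~12]{FG}, D.~Thurston conjectured its positivity in general and proved it at $q=1$ \cite{Thu}. Bousseau \cite{Bou} treated the four-holed sphere and the one-holed torus for generic $q$. Mandel--Qin \cite{MQ} then identified the quantum bracelets of unpunctured marked surfaces with quantum theta functions, which are positive by Davison--Mandel \cite{DM}. For the Chebyshev polynomials of the second kind, see Queffelec \cite{Que} and Qin--Shen \cite{QS}.

\subsection{Arcs ending at punctures}
To quantize the decorated Teichm\"uller space of a punctured surface $\bSig$, Roger--Yang \cite{RY} introduced a skein algebra $\cS(\bSig)$ generated by loops and by arcs ending at punctures. It has a skein relation for two arcs that meet at a puncture. Because of this relation the arcs of an ideal triangulation do not $q$-commute, so they do not form a quantum cluster.

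If $\alpha$ is an arc between two punctures and $\wh\alpha$ is the loop surrounding it, then $\wh\alpha=T_2(\alpha)$ in $\cS(\bSig)$. It is therefore natural to apply Chebyshev polynomials to arcs too. The resulting bracelets are
\[
\theta_c=T_{k_1}(\gamma_1)\cdots T_{k_r}(\gamma_r),
\]
where the $\gamma_j$ are disjoint, pairwise non-isotopic arcs and loops, and no loop has the form $\wh\alpha$. Karuo \cite{Kar} conjectured that these form a positive basis. He also showed that the Chebyshev polynomials are a lower bound for the polynomials that can give such a basis.

Marple--Wong \cite{MW} computed infinitely many structure constants for the twice-punctured annulus, and they left the conjecture open for that surface. Related work includes Li's study of tagged bracelets at $q=1$ \cite{Li} and the generalized quantum cluster structures of Huang--Wang \cite{HW}.

\subsection{Statement of the main result}

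\begin{thm}\label{thm:intro}
Let $\bSig=(\Sigma,\Pu)$ be a compact connected oriented surface with a non-empty set of punctures, other than a sphere with at most four punctures. Then the bracelets $\theta_c$ form a positive basis of the Roger--Yang skein algebra $\cS(\bSig)$.
\end{thm}

Corollary~\ref{cor:MRY} extends this to surfaces with marked points on the boundary.

\begin{rmk}
(1) Some spheres have to be excluded. The statement fails for the spheres with two and with four punctures; see Section~\ref{ssec:spheres}.

(2) The strategy has a parallel in the work of Geiss--Labardini-Fragoso--Wilson on bangle functions \cite{GLW}. They keep a curve fixed and move the triangulation. A combinatorial key lemma controls all triangulations, and the actual comparison is made in a single triangulation adapted to the curve. Here very long multicurves take over the role of triangulations. A key lemma controls multiplication against every sufficiently generic long multicurve, and the coefficient of $\theta_c$ is read off from one that is adapted to $c$.

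(3) Reading a structure constant in a chart close to its index is an idea from the theory of theta functions \cite{GHKK}. The twist operators of Section~\ref{sec:twist} extend Luo's product of multicurves \cite{Luo}. Their role as leading terms is familiar from \cite{FKL,BKL}. The use of two mutually inverse extreme terms to pass from a curve to its Chebyshev polynomials follows Cho--Kim--Kim--Oh \cite{CKKO}.

(4) We use three known inputs: the basis theorem for $\cS(\bSig)$, standard facts on measured laminations, and the theorem of Mandel--Qin. The last is used only to multiply by a single loop. It does not cover two arcs with a common puncture, nor the elements $T_{2l+1}(\alpha)$ with $l\geq1$, which involve negative signs when written in terms of $\alpha$ and the $T_j(\wh\alpha)$.
\end{rmk}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes the definitions. In Section~\ref{sec:twist} we write multiplication by a loop or an arc as $Z+Z^{-1}+P$, where $Z$ is a twist and $P$ lowers an intersection number. We also define operators that are \emph{positive at infinity}. Roughly, such an operator sends a long generic multicurve to a positive combination of multicurves, up to terms that are much shorter.

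In Section~\ref{sec:adapted} we show that an element whose multiplication operator is positive at infinity is a positive combination of bracelets. Section~\ref{sec:key} contains the Key Lemma, which implies that multiplication by an arc is positive at infinity. The only negative sign in the skein relations comes from trivial loops, and the lemma gives a way of resolving crossings that never creates one, except in terms that are much shorter. Section~\ref{sec:main} treats loops and proves Theorem~\ref{thm:intro}. Section~\ref{sec:appl} contains the extension to boundary marked points and two open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Roger--Yang skein algebra}
From now on $\bSig=(\Sigma,\Pu)$ is as in Theorem~\ref{thm:intro}, with $\Pu$ a finite set of interior points. A simple closed curve in $\Sigma\setminus\Pu$ is \emph{trivial} if it bounds a disc with no puncture, and \emph{peripheral} if it bounds a disc with exactly one puncture.

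A \emph{tangle} is a compact framed one-dimensional submanifold of $\Sigma\times(0,1)$ that meets $\Pu\times(0,1)$ exactly in its endpoints, where the framing is vertical. Tangles are considered up to isotopy and are drawn with vertical framing. Ends at the same puncture have different heights, so they can be turned around the puncture independently of each other.

\begin{defn}[\cite{RY}]
The algebra $\cS(\bSig)$ is spanned over $R$ by tangles. The product $xy$ places $x$ above $y$. The relations are the following.
\begin{itemize}
\item[(S1)] A crossing equals $q$ times its positive smoothing plus $q^{-1}$ times its negative smoothing.
\item[(S2)] Two ends at consecutive heights at a puncture equal $q^{1/2}$ times their positive joining plus $q^{-1/2}$ times their negative joining.
\item[(S3)] A trivial closed curve equals $-q^2-q^{-2}$.
\item[(S4)] A peripheral closed curve equals $q+q^{-1}$.
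\end{itemize}
In (S2) the two joinings connect the ends, passing on one side or the other of the puncture. In a local double cover branched at the puncture, the two ends become a crossing and the joinings become its smoothings. This determines which joining is positive.
\end{defn}

The definition in \cite{RY} has an extra invertible variable $v_p$ on the left side of (S2) for each puncture $p$. We set $v_p=1$, as in Karuo's conjecture. The general case is recovered by adjoining square roots and multiplying each end at $p$ by $v_p^{1/2}$.

A \emph{loop} is a simple closed curve that is neither trivial nor peripheral. An \emph{arc} is a simple path that joins two distinct punctures and avoids the others. A \emph{multicurve} is a finite union of pairwise disjoint loops and arcs, up to isotopy. In particular, a multicurve has at most one end at each puncture.

\begin{thm}[\cite{RY,BKL}]
The multicurves form an $R$-basis of $\cS(\bSig)$.
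\end{thm}

A multicurve \emph{occurs} in $x\in\cS(\bSig)$ if its coefficient in $x$ is non-zero.

\subsection{Bracelets}
For an arc $\alpha$, let $\wh\alpha$ be the boundary of a regular neighbourhood of $\alpha$. Since small spheres are excluded, $\wh\alpha$ is a loop and it determines $\alpha$.

\begin{lem}\label{lem:square}
For every arc $\alpha$ we have $\alpha^2=\wh\alpha+2$.
\end{lem}

\begin{proof}
Draw the two copies of $\alpha$ side by side. At each end, one joining goes around the puncture and the other does not. A reflection of the neighbourhood exchanges the two ends, preserves the diagram and reverses the orientation. So the joining around the puncture is positive at one end and negative at the other. The four terms are $\wh\alpha$, a trivial curve, and two peripheral curves with coefficients $q$ and $q^{-1}$. Their sum is $\wh\alpha-q^2-q^{-2}+(q+q^{-1})^2$.
\end{proof}

A \emph{primitive curve} is an arc, or a loop that is not of the form $\wh\alpha$. Every multicurve can be written uniquely as $c=\sum_j k_j\gamma_j$, with $k_j\geq1$ and with disjoint, pairwise non-isotopic primitive curves $\gamma_j$. Here $k\gamma$ means $k$ parallel copies if $\gamma$ is a loop. If $\gamma$ is an arc and $k=2l+\varepsilon$ with $\varepsilon\in\{0,1\}$, it means $l$ copies of $\wh\gamma$ and $\varepsilon$ copies of $\gamma$. We call the $\gamma_j$ the \emph{primitive components} of $c$.

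\begin{defn}
The \emph{bracelet} of $c=\sum_jk_j\gamma_j$ is $\theta_c=\prod_jT_{k_j}(\gamma_j)$.
\end{defn}

By Lemma~\ref{lem:square},
\begin{equation}\label{eq:V}
T_{2l}(\alpha)=T_l(\wh\alpha),\qquad T_{2l+1}(\alpha)=\alpha\,V_l(\wh\alpha),
\end{equation}
where $V_l$ is monic of degree $l$. So $\theta_c-c$ is an integral combination of multicurves obtained from $c$ by deleting loops. Hence the bracelets form a basis.

\begin{lem}\label{lem:closed}
It suffices to prove Theorem~\ref{thm:intro} when $\partial\Sigma=\varnothing$.
\end{lem}

\begin{proof}
Glue a one-holed torus to each boundary component. Loops remain loops, and distinct multicurves remain distinct. A twice-punctured disc bounded by a loop of $\Sigma$ contains none of the new handles, so primitive curves remain primitive. The induced algebra homomorphism therefore maps the bracelets of $\bSig$ injectively to bracelets of the new surface, which has positive genus.
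\end{proof}

Until the end of Section~\ref{sec:main} we assume that $\partial\Sigma=\varnothing$.

\subsection{Measured laminations}
Let $\ML$ be the space of compactly supported measured laminations on $\Sigma\setminus\Pu$, with its intersection form $i$. For a primitive curve $\gamma$ we put
\[
(\gamma^\sharp,w_\gamma)=
\begin{cases}
(\gamma,1)&\text{if $\gamma$ is a loop,}\\
(\wh\gamma,\tfrac12)&\text{if $\gamma$ is an arc.}
\end{cases}
\]
The map $\gamma\mapsto\gamma^\sharp$ is a bijection from primitive curves to loops. So
\[
c=\sum_jk_j\gamma_j\ \longmapsto\ [c]=\sum_jk_jw_{\gamma_j}\gamma_j^\sharp
\]
embeds the set of multicurves in $\ML$. We write $i(c,c')$ for $i([c],[c'])$. If $\beta$ is a loop, then $i(c,\beta)$ is the least number of points in which $c$ can meet $\beta$.

Call $\lambda\in\ML$ \emph{generic} if it is not a multiple of any $[c]$, and if $i(\lambda,\mu)=0$ holds only when $\mu$ is a multiple of $\lambda$. We use the following standard facts \cite{FLP,Pen,PH}.

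\begin{itemize}
\item[(L1)] The form $i$ is continuous, and $\mu_n\to\mu$ if and only if $i(\mu_n,\beta)\to i(\mu,\beta)$ for all loops $\beta$. Weighted loops are dense in $\ML$, and the projectivization of $\ML$ is compact. A set of multicurves on which each function $i(\cdot,\beta)$ is bounded is finite.
\item[(L2)] Generic laminations are dense in $\ML$. Indeed, the invariant laminations of pseudo-Anosov maps are generic and dense.
\item[(L3)] A pants decomposition $\delta_1,\dots,\delta_d$ gives Dehn--Thurston coordinates $(m_j,t_j)_j\in(\RR_{\geq0}\times\RR)^d$. They identify $\ML$ with the quotient of this set by $(0,t_j)\sim(0,-t_j)$. We have $m_j=i(\cdot,\delta_j)$, and the point $(0,t_j)_j$ is $\sum_j|t_j|\delta_j$. If $m_j>0$, twisting along $\delta_j$ by transverse measure $s$ adds $s$ to $t_j$. For each loop $\beta$, the function $i(\cdot,\beta)$ is linear on the cones of a finite subdivision of $(\RR_{\geq0}\times\RR)^d$ into closed convex polyhedral cones.
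\end{itemize}

\section{Multiplication by a curve as a twist}\label{sec:twist}

\subsection{Twist operators}

\begin{lem}\label{lem:bound}
Let $c$ and $\Lambda$ be multicurves and let $\beta$ be a loop. If $\Lambda'$ occurs in $c\Lambda$, then $i(\Lambda',\beta)\leq i(c,\beta)+i(\Lambda,\beta)$.
\end{lem}

\begin{proof}
Draw $c$ and $\Lambda$ so that each meets $\beta$ minimally and no crossing lies on $\beta$. Relations (S1) and (S2) are applied away from $\beta$, and (S3) and (S4) only delete components.
\end{proof}

Let $\gamma$ be a primitive curve with closed regular neighbourhood $N$. Let $A=\RR/\ZZ\times[-1,1]$. If $\gamma$ is a loop, identify $N$ with $A$. If $\gamma$ is an arc, identify $N$ with the quotient of $A$ by $\iota(x,y)=(-x,-y)$, so that the two fixed points become the punctures. In both cases $\gamma$ is the image of the circle $y=0$.

Let $\Lambda$ be a multicurve with $m=i(\Lambda,\gamma^\sharp)>0$. We can draw $\Lambda$ without bigons with $\partial N$, and so that its preimage in $A$ consists of $m$ equally spaced vertical segments. We call this \emph{standard position}. The complete resolutions, or \emph{states}, of $\gamma$ above $\Lambda$ correspond to choices of a sign at the $m$ crossings in $A$. If $\gamma$ is an arc, the choices must be $\iota$-invariant. The coefficient of a state is $q^{w_\gamma s}$, where $s$ is the sum of its $m$ signs. Let $E_\gamma\Lambda$ and $E_\gamma^{-1}\Lambda$ be the states in which all signs are positive and all signs are negative, respectively.

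\begin{lem}\label{lem:twist}
\begin{itemize}
\item[(a)] The states $E_\gamma^{\pm1}\Lambda$ are multicurves, and $[E_\gamma^{\pm1}\Lambda]$ is obtained by twisting $[\Lambda]$ along $\gamma^\sharp$ by transverse measure $\pm w_\gamma$. In particular, $E_\gamma$ and $E_\gamma^{-1}$ are mutually inverse and preserve $i(\cdot,\gamma)$.
\item[(b)] Every multicurve $\Lambda'$ occurring in
\[
\gamma\Lambda-q^{i(\gamma,\Lambda)}E_\gamma\Lambda-q^{-i(\gamma,\Lambda)}E_\gamma^{-1}\Lambda
\]
satisfies $i(\Lambda',\gamma)<i(\Lambda,\gamma)$.
\end{itemize}
\end{lem}

Part (a) also fixes our convention for the positive direction of twisting.

\begin{proof}
(a) A constant state replaces the vertical segments in $A$ by segments slanted by $\pm1/m$. It has no bigon with $\partial N$, so it has no trivial or peripheral component. Thicken each strand to a band of transverse measure one. For an arc $\alpha$ of $\Lambda$, this band represents $\frac12\wh\alpha$, as it should. If $\gamma$ is a loop, the slant shifts the bands by measure $1$ across $\gamma$. If $\gamma$ is an arc, make the slanted segments vertical in the middle of $A$, with a displacement of $1/2m$ near each boundary circle. The involution $\iota$ identifies these two circles, so the result is a shift by measure $\frac12$ across $\partial N$.

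(b) The constant states have coefficients $q^{\pm w_\gamma m}=q^{\pm i(\gamma,\Lambda)}$. Any other state has two adjacent crossings in $A$ with opposite signs. The piece of $\gamma$ between them then lies on a strand that returns to the boundary circle from which it came. This strand gives a bigon with $\partial N$.
\end{proof}

Define $R$-linear operators $Z_\gamma$ and $P_\gamma$ on $\cS(\bSig)$ by
\[
Z_\gamma\Lambda=
\begin{cases}
q^{i(\gamma,\Lambda)}E_\gamma\Lambda&\text{if } i(\gamma,\Lambda)>0,\\
\Lambda&\text{if } i(\gamma,\Lambda)=0,
\end{cases}
\qquad
P_\gamma x=\gamma x-Z_\gamma x-Z_\gamma^{-1}x .
\]
By Lemma~\ref{lem:twist}, $Z_\gamma$ is indeed invertible, and $P_\gamma$ strictly lowers $i(\cdot,\gamma)$ on multicurves with $i(\cdot,\gamma)>0$. By Lemma~\ref{lem:bound}, each of $Z_\gamma^{\pm1}$ and $P_\gamma$ raises $i(\cdot,\beta)$ by at most $i(\gamma,\beta)$.

\begin{lem}\label{lem:cheb}
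Let $Z$ and $P$ be elements of a ring, with $Z$ invertible, and let $k\geq1$. Then $T_k(Z+Z^{-1}+P)-Z^k-Z^{-k}$ is a sum of words in $Z$, $Z^{-1}$ and $P$, each of which contains $P$.
\end{lem}

\begin{proof}
Let $s$ be a central variable. Put $x=Z+Z^{-1}+P$ and $G=(1-Zs)^{-1}(1-Z^{-1}s)^{-1}$. Then $1-xs+s^2=G^{-1}-Ps$, and so
\[
1+\sum_{k\geq1}T_k(x)s^k=(1-s^2)(1-xs+s^2)^{-1}=(1-s^2)\,G\sum_{j\geq0}(sPG)^j .
\]
The coefficients of $G$ are sums of powers of $Z$, and $(1-s^2)G=1+\sum_{k\geq1}(Z^k+Z^{-k})s^k$. The claim follows by comparing coefficients.
\end{proof}

\subsection{Positivity at infinity}
A sequence of multicurves $(\Lambda_n)$ is \emph{generic} if $[\Lambda_n]/N_n$ converges to a generic lamination for some real numbers $N_n>0$. By (L1) this forces $N_n\to\infty$, so $i(\Lambda_n,\beta)\to\infty$ for every loop $\beta$.

A sequence $(\Lambda'_n)$ is \emph{close} to $(\Lambda_n)$ if, for every loop $\beta$, the difference $i(\Lambda_n',\beta)-i(\Lambda_n,\beta)$ is bounded in $n$. A sequence close to a generic sequence is generic.

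\begin{defn}\label{def:posinf}
An $R$-linear operator $\Phi$ on $\cS(\bSig)$ is \emph{positive at infinity} if it has the following two properties.
\begin{itemize}
\item[(i)] For every loop $\beta$ there is a constant $C_\beta$ such that $i(\Lambda',\beta)\leq i(\Lambda,\beta)+C_\beta$ whenever $\Lambda'$ occurs in $\Phi\Lambda$.
\item[(ii)] If $(\Lambda_n)$ is generic and $(\Lambda_n')$ is close to it, then the coefficient of $\Lambda_n'$ in $\Phi\Lambda_n$ lies in $R_+$ for all large $n$.
\end{itemize}
An element $x\in\cS(\bSig)$ is \emph{positive at infinity} if left multiplication by $x$ is.
\end{defn}

By Lemma~\ref{lem:bound}, property (i) holds for left multiplication by any element.

\begin{lem}\label{lem:compose}
Operators that are positive at infinity are closed under composition and under $R_+$-linear combinations.
\end{lem}

\begin{proof}
Only property (ii) for a composition $\Phi\Psi$ needs an argument. Suppose that $(\Lambda''_n)$ is close to a generic sequence $(\Lambda_n)$, and that the coefficient of $\Lambda_n''$ in $\Phi\Psi\Lambda_n$ lies outside $R_+$ for infinitely many $n$. Pass to this subsequence. For each $n$ there is a multicurve $\Lambda_n'$ that occurs in $\Psi\Lambda_n$, with $\Lambda_n''$ occurring in $\Phi\Lambda_n'$, such that one of these two coefficients is not in $R_+$. By (i), the number $i(\Lambda_n',\beta)$ lies between $i(\Lambda_n'',\beta)$ and $i(\Lambda_n,\beta)$, up to a constant depending on $\beta$. So $(\Lambda_n')$ is close to both sequences and is generic. This contradicts (ii) for $\Phi$ or for $\Psi$.
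\end{proof}

\begin{prop}\label{prop:cheb}
If a primitive curve $\gamma$ is positive at infinity, then so is $T_k(\gamma)$ for every $k\geq1$.
\end{prop}

\begin{proof}
The operators $Z_\gamma^{\pm1}$ are positive at infinity, since all their coefficients lie in $R_+$. Let $(\Lambda_n)$ be generic. For large $n$ we have $i(\gamma,\Lambda_n)>0$. Then $P_\gamma\Lambda_n$ is the part of $\gamma\Lambda_n$ supported on multicurves $\Lambda'$ with $i(\Lambda',\gamma)<i(\Lambda_n,\gamma)$. Hence $P_\gamma$ is positive at infinity. Now apply Lemmas~\ref{lem:cheb} and~\ref{lem:compose}.
\end{proof}

\section{Laminations adapted to a multicurve}\label{sec:adapted}

\begin{prop}\label{prop:adapted}
Let $\cC$ be a finite set of multicurves and let $c\in\cC$. There are a generic sequence $(\Lambda_n)$ and a sequence $(\Lambda_n')$ close to it with the following property. For large $n$, the coefficient of $\Lambda_n'$ in $\theta_{c}\Lambda_n$ is a power of $q^{1/2}$, and $\Lambda_n'$ does not occur in $\theta_{c'}\Lambda_n$ for any $c'\in\cC\setminus\{c\}$.
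\end{prop}

\begin{proof}
Write $c=\sum_jk_j\gamma_j$, and choose a pants decomposition containing the loops $\gamma_j^\sharp$. In its coordinates, represent $[c]$ by the point whose twist coordinate at $\gamma_j^\sharp$ is $k_jw_{\gamma_j}$ and whose other coordinates vanish. Let $\Gamma$ be the finite set of all primitive components of members of $\cC$. By (L3) there is a closed convex cone $\sigma$ of full dimension that contains this point and on which $i(\cdot,\gamma')$ is linear for all $\gamma'\in\Gamma$.

By (L2) we can choose a generic lamination $\lambda$ in the interior of $\sigma$. By (L1) we can choose multicurves $\Lambda_n$ with $[\Lambda_n]/N_n\to\lambda$. Take $n$ so large that $[\Lambda_n]\in\sigma$ and that $\Lambda_n$ meets all pants curves and all members of $\Gamma$. Put
\[
\Lambda_n'=\prod_jE_{\gamma_j}^{k_j}\Lambda_n .
\]
This sequence is close to $(\Lambda_n)$, because $E_\gamma^{\pm1}$ raises $i(\cdot,\beta)$ by at most $i(\gamma,\beta)$. By Lemma~\ref{lem:twist}(a), the coordinates of $[\Lambda_n']$ are the sum of those of $[\Lambda_n]$ and of $[c]$. Linearity on $\sigma$ gives
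\begin{equation}\label{eq:additive}
i(\Lambda_n',\gamma')=i(\Lambda_n,\gamma')+i(c,\gamma')\qquad\text{for all }\gamma'\in\Gamma .
\end{equation}

Let $c'=\sum_lk_l'\gamma_l'\in\cC$. Use Lemma~\ref{lem:cheb} to expand multiplication by $\theta_{c'}$ as a sum of words in the operators $Z_{\gamma_l'}^{\pm1}$ and $P_{\gamma_l'}$. None of these operators raises any of the numbers $i(\cdot,\gamma'_h)$, since the primitive components of $c'$ are disjoint. A word containing $P_{\gamma_l'}$ therefore sends $\Lambda_n$ to a combination of multicurves with $i(\cdot,\gamma_l')<i(\Lambda_n,\gamma_l')$. By \eqref{eq:additive}, none of these is $\Lambda_n'$. So the coefficient of $\Lambda_n'$ in $\theta_{c'}\Lambda_n$ equals its coefficient in
\begin{equation}\label{eq:pure}
\prod_l\Big(Z_{\gamma_l'}^{k_l'}+Z_{\gamma_l'}^{-k_l'}\Big)\Lambda_n .
\end{equation}

Suppose that $\Lambda_n'$ occurs in \eqref{eq:pure}. Then $i(\Lambda_n',\gamma_l')\leq i(\Lambda_n,\gamma_l')$, so \eqref{eq:additive} gives $i(c,\gamma_l')=0$ for all $l$. Hence all the loops $\gamma_j^\sharp$ and $(\gamma_l')^\sharp$ belong to a common pants decomposition. The multicurve $\Lambda_n$ meets each of these loops. By (L3), different amounts of twisting along them give different laminations. So $\prod_lE_{\gamma_l'}^{\pm k_l'}\Lambda_n=\Lambda_n'$ holds exactly when $c'=c$ and all signs are positive. In that case the coefficient is a power of $q^{1/2}$.
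\end{proof}

\begin{cor}\label{cor:extract}
If $x=\sum_cx_c\theta_c$ is positive at infinity, then $x_c\in R_+$ for all $c$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:adapted} to the set of multicurves $c'$ with $x_{c'}\neq0$ and to a member $c$ of this set. For large $n$, the coefficient of $\Lambda_n'$ in $x\Lambda_n$ is $x_c$ times a power of $q^{1/2}$, and it lies in $R_+$.
\end{proof}

\section{The Key Lemma}\label{sec:key}

\subsection{Statement of the Key Lemma}

\begin{thm}[Key Lemma]\label{thm:key}
Let $\gamma$ be an arc and let $K\geq0$ be an integer. Let $\Lambda$ be a multicurve such that
\begin{equation}\label{eq:hyp}
i(\omega,\Lambda)>(K+2)^3\quad\text{for every loop $\omega$ with } i(\omega,\wh\gamma)\leq K .
\end{equation}
If $\Lambda'$ is a multicurve with $i(\Lambda',\wh\gamma)\geq i(\Lambda,\wh\gamma)-K$, then the coefficient of $\Lambda'$ in $\gamma\Lambda$ lies in $R_+$.
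\end{thm}

We fix some notation for the proof. Let $u$ and $v$ be the endpoints of $\gamma$, and let $N$ be its regular neighbourhood, a disc with boundary $\wh\gamma$. Put $\Lambda$ in standard position, and let $m=i(\Lambda,\wh\gamma)$. Taking $\omega=\wh\gamma$ in \eqref{eq:hyp} shows that $m>(K+2)^3$. We call the $m$ points of $\Lambda\cap\partial N$ \emph{pegs}.

An element of $\cS(\bSig)$ is \emph{negligible} if it is a combination of multicurves with $i(\cdot,\wh\gamma)<m-K$. A diagram that meets $\partial N$ in fewer than $m-K$ points is negligible. We must show that $\gamma\Lambda$ is the sum of an $R_+$-combination of multicurves and a negligible element.

We will resolve the crossings in their order along $\gamma$, from $u$ to $v$. After each step we pull the lower part of the diagram tight, underneath the part of $\gamma$ that remains.

\subsection{Taut configurations}
The circle $\partial N$ cuts the components of a diagram that meet it into \emph{inner} and \emph{outer strands}. A strand is \emph{inessential} if it cuts off an unpunctured disc from the side of $\partial N$ on which it lies. Otherwise it is \emph{essential}. Three kinds of inner strands will appear.
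\begin{itemize}
\item A \emph{post} has both ends on $\partial N$ and crosses $\gamma$ exactly once. It separates $u$ from $v$, so it is essential.
\item A \emph{stub} joins $u$ or $v$ to $\partial N$ and is otherwise disjoint from $\gamma$.
\item A \emph{leg} joins an interior point of $\gamma$ to $\partial N$ and is otherwise disjoint from $\gamma$.
\end{itemize}
The inner strands of $\Lambda$ are posts and stubs, and its outer strands are essential.

A \emph{configuration} is a pair $(B,\tau)$. Here $\tau$ is an interior point of $\gamma$, and $B$ is a crossingless diagram with one loose end at $\tau$ and at most one end at each puncture, which meets $\partial N$ only in pegs. The configuration represents the tangle obtained by placing the segment $[\tau,v]$ of $\gamma$ above $B$ and joining it to the loose end. This tangle is unchanged by an isotopy of $B$ that fixes the punctures and a neighbourhood of $\tau$. The pegs not on $B$ are \emph{lost}, and their number is the \emph{defect} of $B$. A configuration of defect greater than $K$ is negligible.

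\begin{defn}
A configuration $(B,\tau)$ is \emph{taut} if the following conditions hold.
\begin{itemize}
\item[(T1)] $B\cap N$ consists of posts, stubs, and one leg starting at $\tau$.
\item[(T2)] All outer strands are essential, and no closed component outside $N$ is trivial or peripheral.
\item[(T3)] The posts of $B$ between $\tau$ and $v$ are posts of $\Lambda$. Any other post of $\Lambda$ between $\tau$ and $v$ has a lost peg.
\item[(T4)] Up to a small perturbation, the leg and each post of $B$ consist of pieces of $\Lambda$ and at most one segment of $\gamma$, whose interior crosses only posts of $\Lambda$ that have a lost peg. Each outer strand consists of outer strands of $\Lambda$ and segments of $\partial N$ that contain only lost pegs, their endpoints included.
\end{itemize}
\end{defn}

Conditions (T3) and (T4) serve only to compare $B$ with $\Lambda$ in the next lemma.

\begin{lem}\label{lem:short}
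Let $(B,\tau)$ be taut of defect at most $K$. If a closed component of $B$ meets $\partial N$, then it contains more than $K$ pegs.
\end{lem}

\begin{proof}
Suppose that a closed component $\omega$ contains $r$ pegs, where $1\leq r\leq K$. All its strands are essential, so it forms no bigon with $\partial N$. Hence $\omega$ is a loop and $i(\omega,\wh\gamma)=r$.

By (T4), each of the $r$ strands of $\omega$ runs along $\Lambda$, except on at most $K+1$ segments of $\gamma$ or $\partial N$. Each of these segments meets $\Lambda$ in at most $K+2$ points. After pushing $\omega$ slightly off $\Lambda$ we get $i(\omega,\Lambda)\leq K(K+1)(K+2)$. This contradicts \eqref{eq:hyp}.
\end{proof}

\subsection{Resolving one crossing}
Let $(B,\tau)$ be taut of defect at most $K$, and suppose that $B$ has a post between $\tau$ and $v$. Apply (S1) at the first such post, and move $\tau$ just past it. Let $y_0$ be the peg of the old leg. Let $y_0'$ be the peg of the half of the post that lies on the same side of $\gamma$ as the old leg, and let $w$ be the other peg of the post. The two smoothings are as follows.
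\begin{itemize}
\item In $B^1$, a new post joins $y_0$ to $w$, and the new leg ends at $y_0'$.
\item In $B^2$, a strand disjoint from $\gamma$ joins $y_0$ to $y_0'$, and the new leg ends at $w$. We call this strand the \emph{cup}.
\end{itemize}
One of them has coefficient $q$ and the other has coefficient $q^{-1}$. The configuration $B^1$ is taut, with the same defect as $B$. For (T4), the piece of $\gamma$ that was added crosses only posts with a lost peg, by (T3).

\begin{lem}\label{lem:retract}
Either $(B^2,\tau)$ is negligible, or it equals $1$ or $q+q^{-1}$ times a taut configuration. In the second case the new configuration has the same $\tau$, and its posts are among those of $B^2$.
\end{lem}

\begin{proof}
Call the components of $\Sigma\setminus(B^2\cup\partial N)$ \emph{faces}. Call the segments of $\partial N$ between consecutive points of $B^2\cap\partial N$ \emph{rungs}. There are more than two rungs, so each rung has two distinct endpoints and is determined by them. A \emph{strip} is a face that is an unpunctured disc, bounded alternately by two rungs and by two posts or two outer strands.

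\smallskip
\emph{Step 1: following the cup.} Every inner strand other than the cup touches $\gamma$. So the disc that the cup cuts off from $N$ is a face, and it has a single rung $G_0$, with endpoints $y_0$ and $y_0'$. Leave this face through $G_0$. Whenever crossing $G_j$ leads into a strip, call that strip $Q_{j+1}$ and leave it through its other rung $G_{j+1}$.

Each step of this walk determines the previous one, and the first step has no predecessor. Hence no rung is crossed twice in the same direction, and the walk stops. Let $G_k$ be the last rung, and let $F$ be the face beyond it. Then $F$ is not a strip.

Label the endpoints of $G_j$ by $y_j$ and $y_j'$, so that $y_0,y_1,\dots$ and $y_0',y_1',\dots$ are the successive pegs met when following $B^2$ away from the cup in its two directions. We claim that these $2k+2$ pegs are distinct.

The cup is not a side of a strip, so neither sequence runs through it. A coincidence can therefore only have the form $y_a=y_b'$, where the two sequences run into each other along a closed component. In that case $y_{a'}=y'_{b'}$ for all $a',b'\leq k$ with $a'+b'=a+b$. If $a+b=2l$, then $y_l=y_l'$, which is impossible. If $a+b=2l+1$, then $G_l$ and $G_{l+1}$ have the same endpoints, so they are equal. This is also impossible, since they are the two rungs of $Q_{l+1}$, which lies on one side of $\partial N$. The claim follows.

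Thus the face of the cup and the strips $Q_1,\dots,Q_k$ form an embedded unpunctured disc that does not contain $\tau$. Push the cup across this disc and slightly beyond $G_k$. The pegs $y_j$ and $y_j'$ with $0\leq j\leq k$ are lost. The sides of the strips disappear, and the strands of $\partial F$ at $y_k$ and $y_k'$ are joined along $G_k$.

If the defect now exceeds $K$, the configuration is negligible and we are done. So assume that it does not. In particular, $2k+2\leq K$.

\smallskip
\emph{Step 2: the face $F$ lies outside $N$.} Let $e$ and $e'$ be the outer strands at $y_k$ and $y_k'$. If $e=e'$, they close up to a curve outside $N$. This curve is not trivial, because $e$ is essential. If it is peripheral, we replace it by the factor $q+q^{-1}$.

Suppose that $e\neq e'$, and that the joined strand cuts off an unpunctured disc $D$ from the outside of $N$. If $G_k\subset\partial D$, then $D$ contains a parallel copy of $e$, so $e$ is inessential. This is false. Otherwise $e$, $G_k$, $e'$ and a further segment of $\partial N$ bound an unpunctured disc. Any other outer strand of $B^2$ in this disc would have both ends on that further segment, and so would be inessential. Hence this disc is $F$, and $F$ is a strip. This is also false. So (T2) holds.

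Inside $N$ we have only deleted the cup and some posts, so (T1) and (T3) hold. Condition (T4) holds because all pegs on $G_k$ are now lost.

\smallskip
\emph{Step 3: the face $F$ lies inside $N$ and does not touch $\tau$.} Here $k\geq1$, and $F$ is not the face of the cup, since $G_k\neq G_0$. As $F$ is not a strip, it is the face cut off by the first or the last post, and it touches $u$ or $v$.

If there is no stub at this puncture, then $y_k$ and $y_k'$ are the two pegs of the post. The post closes up to a peripheral curve, lying below $[\tau,v]$, and we replace it by $q+q^{-1}$. If there is a stub, then $G_k$ joins it to the post. Turning the end at the puncture makes the joined strand into a new stub. In both cases the result is taut.

\smallskip
\emph{Step 4: the face $F$ cannot touch $\tau$.} Suppose that it does. Then $F$ lies inside $N$, so $k\geq1$. The inner strands of $B^2$ are arranged in a row along $\gamma$, with the cup and the leg facing each other at $\tau$. So every rung of $F$ has an endpoint in $\{y_0,y_0',w\}$. By Step~1, this endpoint of $G_k$ must be $w$.

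If $y_k'=w$, then the part of $B^2$ running from $y_0'$ to $y_k'$ forms, together with the post from $w$ to $y_0'$, a closed component of $B$. If $y_k=w$, then the part running from $y_0$ to $y_k$ forms, together with the new post from $w$ to $y_0$, a closed component of $B^1$. In both cases the component contains $k+1\leq K$ pegs. This contradicts Lemma~\ref{lem:short}.
\end{proof}

\subsection{Proof of the Key Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
We start at $u$. If $\Lambda$ has a stub at $u$, apply (S2) there. Each joining turns the stub into a leg. If $\Lambda$ has no stub at $u$, apply (S1) at the first post. Each smoothing turns one half of this post into a stub at $u$ and the other half into a leg. In both cases, $\gamma\Lambda$ is an $R_+$-combination of two taut configurations of defect $0$.

Now resolve the next crossing and apply Lemma~\ref{lem:retract}, setting aside all negligible terms. Repeat this for every remaining configuration. Each step lowers the number of posts between $\tau$ and $v$, and all coefficients stay in $R_+$. So, up to a negligible element, $\gamma\Lambda$ is an $R_+$-combination of taut configurations with no post between $\tau$ and $v$.

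Consider one such configuration. If it has no stub at $v$, it is already a crossingless diagram, in which the leg continues to $v$. If it has a stub at $v$, then (S2) writes it as an $R_+$-combination of two crossingless diagrams, in which the leg is joined to the stub. Each of these diagrams has at most one end at each puncture and at most one inessential strand.

A trivial closed curve that meets $\partial N$ transversally has at least two inessential strands, as one sees from the outermost pieces into which $\partial N$ cuts the disc it bounds. Together with (T2), this shows that our diagrams have no trivial component. Each of them is therefore a multicurve times a power of $q+q^{-1}$.
\end{proof}

\section{Bracelets are a positive basis}\label{sec:main}

\subsection{An arc is positive at infinity}

\begin{prop}\label{prop:arc}
Every arc $\gamma$ is positive at infinity.
\end{prop}

\begin{proof}
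Let $[\Lambda_n]/N_n\to\lambda$ with $\lambda$ generic, and let $(\Lambda_n')$ be close to $(\Lambda_n)$. Choose an integer $K\geq0$ with $i(\Lambda_n',\wh\gamma)\geq i(\Lambda_n,\wh\gamma)-K$ for all $n$. By Theorem~\ref{thm:key}, it suffices to show that $\Lambda_n$ satisfies \eqref{eq:hyp} for large $n$.

Suppose not. After passing to a subsequence, there are loops $\omega_n$ with $i(\omega_n,\wh\gamma)\leq K$ and $i(\omega_n,\Lambda_n)\leq(K+2)^3$. No loop occurs infinitely often among the $\omega_n$, because $i(\omega,\Lambda_n)\to\infty$ for each loop $\omega$. By (L1), we may therefore assume that $\omega_n/M_n\to\mu\neq0$ with $M_n\to\infty$. Then $i(\mu,\lambda)=0$ and $i(\mu,\wh\gamma)=0$. The first equation makes $\mu$ a non-zero multiple of $\lambda$. The second then contradicts the genericity of $\lambda$.
\end{proof}

\subsection{A loop is positive at infinity}
Let $\Sigma'$ be a compact connected oriented surface without punctures, with non-empty boundary and with marked points on every boundary component. Assume that it admits a triangulation. Muller's skein algebra \cite{Mul} of $\Sigma'$ has a basis of simple multicurves, whose arcs end at marked points. Its bracelets are obtained by replacing each maximal family of $k$ parallel closed curves $\beta$ by $T_k(\beta)$, leaving the arcs unchanged.

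\begin{thm}[Mandel--Qin \cite{MQ}, using \cite{DM}]\label{thm:MQ}
The bracelets form a positive basis of Muller's skein algebra of $\Sigma'$.
\end{thm}

\begin{prop}\label{prop:loop}
Every loop $\gamma$ of $\bSig$ is positive at infinity.
\end{prop}

\begin{proof}
For a multicurve $c$ of $\bSig$, let $\eta_c$ be the product of its arcs and of the elements $T_k(\beta)$, one for each maximal family of $k$ parallel loops $\beta$ in $c$. Then $\eta_c-c$ is a combination of multicurves obtained from $c$ by deleting loops. So the $\eta_c$ form a basis. We first show that, for every multicurve $\Lambda$,
\begin{equation}\label{eq:eta}
\gamma\Lambda\in\sum_cR_+\,\eta_c .
\end{equation}

Form $\Sigma'$ by replacing each puncture with a boundary circle that carries one marked point. Let $J$ be the set of marked points corresponding to the endpoints of $\Lambda$. The tangles with exactly one end at each point of $J$, and no other ends, span a direct summand $\cS_J$ of Muller's algebra. Muller's relations at marked points involve two ends at the same point, so they do not affect $\cS_J$. Collapsing the boundary circles therefore defines a linear map $\cS_J\to\cS(\bSig)$, which commutes with left multiplication by $\gamma$. It sends each bracelet to some $\eta_c$ times factors $T_k(q+q^{-1})=q^k+q^{-k}$, which come from the boundary-parallel curves.

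Lift $\Lambda$ to a simple multicurve in $\cS_J$. Since $x^k$ is a non-negative integral combination of $1,T_1(x),\dots,T_k(x)$, the lift is a non-negative combination of bracelets. Now \eqref{eq:eta} follows from Theorem~\ref{thm:MQ}.

Next, let $(\Lambda_n)$ be generic and let $(\Lambda_n')$ be close to it. By \eqref{eq:eta}, it suffices to show that for large $n$ no term $\eta_c$ of $\gamma\Lambda_n$ with $c\neq\Lambda_n'$ contributes to the coefficient of $\Lambda_n'$. Suppose that $\eta_{c_n}$ is such a term for infinitely many $n$. Then $c_n$ is the disjoint union of $\Lambda_n'$ and a non-empty family of loops $\nu_n$.

For each loop $\beta$ and each $r$, the span of the multicurves with $i(\cdot,\beta)\leq r$ is also spanned by the corresponding $\eta_c$. So Lemma~\ref{lem:bound} gives
\[
i(\Lambda_n',\beta)+i(\nu_n,\beta)=i(c_n,\beta)\leq i(\Lambda_n,\beta)+i(\gamma,\beta).
\]
Hence $i(\nu_n,\beta)$ is bounded for every $\beta$. By (L1), some fixed loop is a component of infinitely many $\nu_n$, and so is disjoint from infinitely many $\Lambda_n'$. This is impossible, because $(\Lambda_n')$ is generic.
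\end{proof}

\subsection{Main result}

\begin{thm}\label{thm:main}
Let $\bSig$ be as in Theorem~\ref{thm:intro}.
\begin{itemize}
\item[(a)] If $\partial\Sigma=\varnothing$, then an element of $\cS(\bSig)$ is an $R_+$-combination of bracelets if and only if it is positive at infinity.
\item[(b)] For all multicurves $a$ and $b$ we have $\theta_a\theta_b\in\sum_cR_+\theta_c$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Every primitive curve is positive at infinity, by Propositions~\ref{prop:arc} and~\ref{prop:loop}. By Proposition~\ref{prop:cheb} and Lemma~\ref{lem:compose}, so is every $R_+$-combination of bracelets. The converse is Corollary~\ref{cor:extract}.

(b) By Lemma~\ref{lem:closed}, we may assume that $\partial\Sigma=\varnothing$. By (a) and Lemma~\ref{lem:compose}, the product $\theta_a\theta_b$ is positive at infinity. Now apply (a) again.
\end{proof}

\section{Applications and open problems}\label{sec:appl}

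\subsection{Marked points on the boundary}
Let $\Sigma$ have non-empty boundary, let $\Ma\subset\partial\Sigma$ be finite and non-empty, and let $\Pu$ be any finite set of punctures. Allow tangles to end also on $\Ma\times(0,1)$. Impose (S1)--(S4), and set a tangle to zero if it contains a small trivial arc joining two consecutive heights at a point of $\Ma$. The result is the Muller--Roger--Yang skein algebra $\cS(\Sigma,\Ma,\Pu)$ of \cite{BKL}, with all $v_p=1$. It is graded by the number of ends on $\Ma$.

This algebra is spanned by multicurves that may now also contain non-trivial arcs ending on $\Ma$, with any number of ends at each point of $\Ma$. We order the heights of these ends by their position around the marked point. Another order changes the element only by a power of $q$. Write such a multicurve as $c=c_0\sqcup c_1$, where $c_1$ consists of the components with an end on $\Ma$, and put $\theta_c=\theta_{c_0}\,c_1$.

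\begin{cor}\label{cor:MRY}
The elements $\theta_c$ form a positive basis of $\cS(\Sigma,\Ma,\Pu)$.
\end{cor}

\begin{proof}
For each $z\in\Ma$, glue a half-disc containing one new puncture $p_z$ to a small boundary interval $I_z$ around $z$. Call the resulting punctured surface $\bSig^+$, and put $I=\bigcup_zI_z$. Let $F_k\subset\cS(\bSig^+)$ be the span of the multicurves that can be drawn meeting $I$ in at most $k$ points. Any diagram meeting $I$ in $k$ points lies in $F_k$, so this filtration is multiplicative.

Each $F_k$ is spanned by the bracelets it contains. By Theorem~\ref{thm:main}(b), the classes of the bracelets form a positive basis of the associated graded algebra $\operatorname{gr}\cS(\bSig^+)$. In this algebra $T_k(\gamma)$ and $\gamma^k$ have the same class whenever $\gamma$ meets $I$ essentially.

Prolong each end at $z$ to $p_z$, at constant height. This respects products and the relations (S1)--(S4). It turns a trivial arc into a strand that can be pulled off $I$. So it defines a homomorphism of graded algebras
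\[
\varphi\colon\cS(\Sigma,\Ma,\Pu)\longrightarrow\operatorname{gr}\cS(\bSig^+).
\]
For a multicurve $c$, define $c^+$ as follows. If $c$ has $k$ ends at $z$, close them up with $\lfloor k/2\rfloor$ nested strands around $p_z$, and add one strand ending at $p_z$ if $k$ is odd. The multicurve $c^+$ has no bigon with $I$. Hence it has the same degree as $c$, and it determines $c$.

We claim that $\varphi(c)$ is a power of $q^{1/2}$ times the class of $c^+$. Suppose that $k\geq2$ strands end at $p_z$, and apply (S2) to the two lowest ones. One joining can be pulled off $I$. The other goes around $p_z$ and passes under the remaining $k-2$ strands. Exactly one state of these $k-2$ crossings has no strand that can be pulled off $I$. It consists of one outermost strand around $p_z$ and $k-2$ strands ending at $p_z$. The claim follows by induction on $k$.

Consequently, $\varphi(\theta_c)$ is a power of $q^{1/2}$ times the class of $\theta_{c^+}$. So the spanning set $\{\theta_c\}$ is linearly independent. Its structure constants are, up to powers of $q^{1/2}$, structure constants of $\operatorname{gr}\cS(\bSig^+)$.
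\end{proof}

\subsection{The excluded spheres}\label{ssec:spheres}
On the twice-punctured sphere, the curve $\wh\alpha$ is trivial. The computation in Lemma~\ref{lem:square} then gives $\alpha^2=2-q^2-q^{-2}$, so positivity fails.

On the four-punctured sphere, two disjoint arcs $\alpha$ and $\alpha'$ have the same surrounding loop $y$. In the notation of \eqref{eq:V}, the bracelets that contain both arcs are $B_l=\alpha\alpha'V_l(y)$. Since $V_0=1$, $V_1=y-1$ and $V_2=y^2-y-1$, we get
\[
T_3(\alpha)\,T_3(\alpha')=\alpha\alpha'(y-1)^2=B_2-B_1+B_0 .
\]
So the bracelets do not form a positive basis there either.

\subsection{Open problems}
The proof of Theorem~\ref{thm:main} finds each structure constant as a sum of positive terms, but only after an auxiliary long multicurve has been chosen.

\begin{prob}
Find a positive formula for the coefficient of $\theta_c$ in $\theta_a\theta_b$ that involves only $a$, $b$ and $c$.
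\end{prob}

For the Chebyshev polynomials of the second kind, \eqref{eq:pure} would be replaced by a sum over intermediate twists as well. A coefficient would then be recovered as an alternating sum, and our argument gives no control of its sign.

\begin{prob}
Do the Chebyshev polynomials of the second kind, applied to loops and suitably extended to arcs, give a positive basis of $\cS(\bSig)$?
\end{prob}

\end{document}
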